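\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{On the reflection symmetry of stationary axisymmetric electrovacuum space-times with an even redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pach\'on and Sanabria-G\'omez (2006 \textit{Class. Quantum Grav.} \textbf{23} 3251) proposed conditions on the axis values of the two Ernst potentials for a stationary axisymmetric electrovacuum to be reflection symmetric. Ernst, Manko and Ruiz (2006 \textit{Class. Quantum Grav.} \textbf{23} 4945) corrected these conditions, added an antisymmetric alternative, and derived both from the parity of all three metric functions. We prove that, for an asymptotically flat field of non-zero mass, the conditions already follow if the single function $g_{tt}$ is even in $z$ to fourth order in the distance from the axis. The reason is a uniqueness theorem: $g_{tt}$, known to that order, determines the metric and the Maxwell field up to duality and time reversal. Examples show that the order cannot be lowered and that the hypothesis on the mass cannot be dropped.
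\end{abstract}

\vspace{0.5cm}

Far from its sources, a stationary axisymmetric electrovacuum is described in Weyl--Papapetrou coordinates by
\begin{equation}
ds^2=-F(dt-\omega\,d\phi)^2+F^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right].
\end{equation}
The function $F=-g_{tt}$ gives the redshift of clocks at rest. In terms of the Ernst potentials \cite{Ernst} it is $F=\re\E+|\Phi|^2$, and the Einstein--Maxwell equations reduce to
\begin{equation}\label{ernst0}
F\nabla^2\E=(\nabla\E+2\Phi^*\nabla\Phi)\cdot\nabla\E,\qquad
F\nabla^2\Phi=(\nabla\E+2\Phi^*\nabla\Phi)\cdot\nabla\Phi .
\end{equation}
Here $\nabla$ refers to flat space with cylindrical coordinates $(\rho,z,\phi)$. The functions $\omega$ and $\gamma$ follow by quadratures. If we put
\begin{equation}
\E=\frac{1-\xi}{1+\xi},\qquad \Phi=\frac{q}{1+\xi},\qquad \Theta=1-|\xi|^2+|q|^2,\qquad w=(\xi,q),
\end{equation}
then
\begin{equation}\label{ernst}
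\Theta\,\nabla^2w=-2(\xi^*\nabla\xi-q^*\nabla q)\cdot\nabla w,\qquad F=\frac{\Theta}{|1+\xi|^2}.
\end{equation}
Duality rotations $q\to e^{2i\delta}q$, with $\delta$ a real constant, map solutions to solutions and preserve $F$. So does the conjugation $w\to w^*$, which corresponds to time reversal.

Let $r^2=\rho^2+z^2$, $\bar\rho=\rho/r^2$ and $\bar z=z/r^2$. As in the theory of multipole moments \cite{HP,SA,FCH}, we call a solution \emph{asymptotically flat} if $r\xi$ and $rq$ are convergent power series in $\bar\rho^2$ and $\bar z$ for large $r$, and the NUT charge $\lim_{r\to\infty} r\im\xi$ vanishes. All our statements concern the region of large $r$. On the two halves of the axis
\begin{equation}\label{axis}
\xi(0,z)=\epsilon\sum_{j\ge0}m_jz^{-j-1},\qquad q(0,z)=\epsilon\sum_{j\ge0}q_jz^{-j-1},\qquad \epsilon=\operatorname{sign}z .
\end{equation}
The real number $M=m_0$ is the mass and $J=\im m_1$ is the angular momentum. We write $e(z)$ and $f(z)$ for the values of $\E$ and $\Phi$ on the upper half, continued to negative $z$ as power series in $1/z$.

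Kordas \cite{Kordas} and Meinel and Neugebauer \cite{MN} showed that a vacuum field is reflection symmetric exactly when $e(z)e^*(-z)=1$. Pach\'on and Sanabria-G\'omez \cite{PS} proposed the electrovacuum version, assuming that the vector potential is even or odd. Ernst, Manko and Ruiz \cite{EMR} removed that assumption and proved the following. The functions $F$, $\omega$ and $\gamma$ are all even in $z$ (the \emph{symmetric} case) if and only if
\begin{equation}\label{sym}
e(z)e^*(-z)=1,\qquad f(z)=-e^{2i\delta}f^*(-z)e(z)
\end{equation}
for some real $\delta$. The functions $F$ and $\gamma$ are even and $\omega$ is odd up to a constant (the \emph{antisymmetric} case) if and only if
\begin{equation}\label{anti}
e(z)e(-z)=1,\qquad f(z)=\mp f(-z)e(z).
\end{equation}
The conditions of \cite{PS} are (\ref{sym}) with $e^{2i\delta}=\pm1$. Under (\ref{sym}) the $m_j$ are real for even $j$ and imaginary for odd $j$. Under (\ref{anti}) they vanish for odd $j$.

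The proof in \cite{EMR} recovers $\nabla\Phi$ from the Ricci tensor, so it uses the parity of the whole metric on an open set. We shall assume nothing about $\omega$, $\gamma$ or the Maxwell field. Near both halves of the axis we expand
\begin{equation}
F(\rho,z)=F_0(z)+F_2(z)\rho^2+F_4(z)\rho^4+O(\rho^6),
\end{equation}
and we consider the condition
\begin{equation}\label{even}
F_0(-z)=F_0(z),\qquad F_2(-z)=F_2(z),\qquad F_4(-z)=F_4(z)\qquad\text{for all large }z .
\end{equation}
Our main result is that \emph{for $M\neq0$, condition (\ref{even}) holds if and only if (\ref{sym}) or (\ref{anti}) holds}. It is proved as the first of three cases below. The other two show that the condition on $F_4$ and the hypothesis $M\ne0$ are both needed.

\vspace{0.25cm}

We first put the expansion at infinity in a convenient form. Let $x=z/r$ and consider formal series in the monomials $r^{-d}P_l(x)$, $0\le l<d$, where $P_l$ is the Legendre polynomial. We call $d$ the \emph{weight} and $\kappa=d-l$ the \emph{defect} of the monomial. The weight of a series is the lowest weight occurring in it. The product $P_lP_{l'}$ is a combination of the polynomials $P_{l+l'-2j}$, $j\geq0$, with non-negative coefficients of sum one \cite{AAR}. Hence under multiplication weights add, and defects add up to a non-negative even integer. Since
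\[
r^{-1}\bar\rho^{2j}\bar z^k=r^{-1-2j-k}(1-x^2)^jx^k,
\]
the series of $\xi$ and $q$ contain only odd defects.

The operator $D=r^2\nabla^2$ multiplies a monomial by
\begin{equation}\label{eig}
d(d-1)-l(l+1)=(\kappa-1)(2d-\kappa).
\end{equation}
Its kernel consists of the series in the harmonic functions $Y_n=r^{-n-1}P_n(x)$. On series with defects at least two it has an inverse $G$. We also write
\begin{equation}\label{bracket}
\br{g_1}{g_2}=r^2\,\nabla g_1\cdot\nabla g_2=\tfrac12\left(D(g_1g_2)-g_1Dg_2-g_2Dg_1\right).
\end{equation}
For polynomials in $x$ these operations read
\begin{equation}\label{explicit}
\begin{aligned}
D(r^{-d}p)&=r^{-d}\left\{d(d-1)p+((1-x^2)p')'\right\},\\
\br{r^{-d_1}p_1}{r^{-d_2}p_2}&=r^{-d_1-d_2}\left\{d_1d_2\,p_1p_2+(1-x^2)p_1'p_2'\right\}.
\end{aligned}
\end{equation}
If $h$ denotes the part of $w$ of defect one, equation (\ref{ernst}) becomes
\begin{equation}\label{fixed}
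w=h+N(w),\qquad N(w)=-2G\left\{\Theta^{-1}\left(\xi^*\br{\xi}{w}-q^*\br{q}{w}\right)\right\}.
\end{equation}
The part of $N(w)$ of weight $d$ involves only parts of $w$ of weight at most $d-2$. Therefore every $h$ gives exactly one formal solution, which is found by iteration.

We need the standard fact that \emph{any pair of convergent series (\ref{axis}), with $m_0$ real, belongs to exactly one asymptotically flat solution} (compare \cite{HP,FCH,Sib}). Here is a short proof. Let $\Pi$ be the linear map $r^{-d}P_l\mapsto Y_{d-1}$, which preserves values on the upper axis, and let $h_0=\sum_j(m_j,q_j)Y_j$. Equation (\ref{fixed}) together with the axis values is equivalent to
\begin{equation}\label{fixed2}
w=h_0+(1-\Pi)N(w),
\end{equation}
and uniqueness follows by induction on the weight.

For existence we use the norm $\|\sum c_{dl}r^{-d}P_l\|=\sum|c_{dl}|R^{-d}$. It is submultiplicative, and $\|\Pi\|=1$. The eigenvalue (\ref{eig}) is non-decreasing in both $d$ and $\kappa$ for $1\le\kappa\le d$, so that $\|G(g_1Dg_2)\|\le\|g_1\|\|g_2\|$. By (\ref{bracket}),
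\[
\|G(g_0\br{g_1}{g_2})\|\le\tfrac32\|g_0\|\|g_1\|\|g_2\|.
\]
Expanding $\Theta^{-1}$ in a geometric series, we see that on a ball of small radius $\eta$ the map $N$ has size $O(\eta^3)$ and Lipschitz constant $O(\eta^2)$, uniformly in $R$. Since $\|h_0\|\to0$ as $R\to\infty$, the contraction principle solves (\ref{fixed2}) among the series with odd defects. Finally, when $d-l$ is odd, $r^{1-d}P_l(x)$ is a polynomial in $\bar\rho^2$ and $\bar z$. By Laplace's integral for $P_l$ it is bounded by $(|\bar\rho|+|\bar z|)^{d-1}$, also for complex arguments. Thus $rw$ is a convergent power series, as required.

\section*{First case. $M\neq0$ and $F$ is even to fourth order in $\rho$.}

We want to compare a solution with its mirror image. It is no harder to compare any two asymptotically flat solutions $w$ and $\hat w$ that have the same $F_0$, $F_2$ and $F_4$ for large $|z|$. They have the same mass, because $F_0=1-2M/|z|+O(z^{-2})$, and we assume $M\ne0$. For any quantity $g$ we write $[g]=g-\hat g$.

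We begin by splitting $\ln F$ into two parts,
\begin{equation}
\ln F=X-2V,\qquad X=\ln\Theta-\re\ln(1-\xi^2),\qquad V=\re\artanh\xi .
\end{equation}
All defects in $X$ are even and all defects in $V$ are odd. The function $[\ln F]$ is analytic in $(1/r,x)$ and is $O(\rho^6)$ at $x=1$ and at $x=-1$. Hence, for each $d$, the polynomial that multiplies $r^{-d}$ in $[\ln F]$ is divisible by $(1-x^2)^3$. So are its even and odd parts in $x$. One of these parts comes from $[X]$ and the other from $[V]$. If we define
\[
Z=\tfrac12\left(\br{V}{X}-DV\right)
\]
and use (\ref{explicit}), we obtain, weight by weight,
\begin{equation}\label{div}
[X]\text{ and }[V]\text{ are divisible by }(1-x^2)^3,\qquad [Z]\text{ is divisible by }(1-x^2)^2 .
\end{equation}

Next we express these functions through $h=(u+is,\,a+ib)$, where $u,s,a,b$ are real series in the $Y_n$. The coefficient of $Y_0$ is $M$ in $u$ and zero in $s$. Iterating (\ref{fixed}) writes $X$, $V$ and $Z$ as sums of \emph{terms}, each built from factors $u,s,a,b$ by means of products, $D$ and $G$. The \emph{degree} of a term is the number of its factors. A term is linear in each factor, and its weight is at least the sum of their weights. Let $O_j$ denote a sum of terms of degree at least $j$. Then
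\begin{equation}\label{XV}
V=u+O_3,\qquad X=a^2+b^2-2s^2+O_4 .
\end{equation}
Equation (\ref{ernst}) gives
\[
D\artanh\xi=\frac{D\xi}{1-\xi^2}+\frac{2\xi\br{\xi}{\xi}}{(1-\xi^2)^2}
=2(\xi-\xi^*)\br{\xi}{\xi}+2q^*\br{q}{\xi}+O_5 .
\]
The real part is $DV=\br{u}{a^2+b^2-4s^2}-2a\br{s}{b}+2b\br{s}{a}+O_5$, and so
\begin{equation}\label{Z}
Z=\br{u}{s^2}+a\br{s}{b}-b\br{s}{a}+O_5 .
\end{equation}
The quadratic form in (\ref{XV}) is indefinite, which means that rotation can mask an electromagnetic field in $X$. The first term of (\ref{Z}), which contains the mass, will separate the two.

The symmetries $q\to-q$ and $w\to w^*$ show that $X$, $V$ and $Z$ are unchanged when any two of $a,b,s$ change sign. After averaging over these sign changes, we may assume that in every term \emph{the numbers of factors $a$, $b$ and $s$ are all even or all odd}.

\vspace{0.25cm}

We now locate the first place where the two solutions can differ. Apply a duality rotation to each of them, so that the first non-zero coefficient of $a+ib$, if there is one, is real and positive, and likewise for $\hat a+i\hat b$. Put
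\[
a_\pm=\tfrac12(a\pm\hat a),\qquad b_\pm=\tfrac12(b\pm\hat b),\qquad s_\pm=\tfrac12(s\pm\hat s),
\]
and denote the leading monomials of these six series by
\begin{equation}
a_+=\alpha_+Y_n+\cdots,\quad a_-=\alpha_-Y_{n'}+\cdots,\quad b_\pm=\beta_\pm Y_{l_\pm}+\cdots,\quad s_\pm=\sigma_\pm Y_{k_\pm}+\cdots .
\end{equation}
The coefficients shown are real and non-zero. We call the index of the leading monomial the \emph{order} of the series, and a series that vanishes has order $\infty$. Our normalisation and the absence of NUT charge give
\begin{equation}\label{orders}
n'\ge n,\qquad l_\pm\ge n+1,\qquad k_\pm\ge1 .
\end{equation}
Let
\begin{equation}\label{nu}
\nu=\min\{\,n+n',\ \ l_++l_-,\ \ k_++k_-,\ \ n+l_++k_-,\ \ n+l_-+k_+\,\}.
\end{equation}

We claim that \emph{a term of degree $j$ changes by a series of weight at least $\nu+j$ when $a,b,s$ are replaced by $\hat a,\hat b,\hat s$}. To see this, substitute $a=a_++a_-$, $\hat a=a_+-a_-$, and similarly for $b$ and $s$, and expand. The change is twice the sum of those expressions that have an odd number of factors with subscript minus.

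Suppose the numbers of factors $a,b,s$ are even. In each such expression some letter then occurs an odd number of times with each subscript. The expression therefore contains one of the pairs $a_+a_-$, $b_+b_-$, $s_+s_-$.

Suppose instead that the numbers are odd. For each letter exactly one subscript then occurs an odd number of times, and this subscript is minus for one letter or for all three. The expression therefore contains one of the triples
\begin{equation}\label{triples}
a_+b_+s_-,\qquad a_+b_-s_+,\qquad a_-b_+s_+,\qquad a_-b_-s_- .
\end{equation}
The total orders of the three pairs and of the first two triples are the five numbers in (\ref{nu}). By (\ref{orders}), the last two triples have total order at least $n'+n+1\ge\nu+1$. The weight of each factor is its order plus one, and the claim follows.

It follows also that $[u]$ has weight at least $\nu+3$. Suppose that it had weight $d<\nu+3$. By (\ref{XV}) and the claim, $[V]-[u]$ would have weight at least $\min(\nu+3,d+2)>d$. The part of $[V]$ of weight $d$ would then be a non-zero multiple of $Y_{d-1}$, which contradicts (\ref{div}) because $P_{d-1}(1)=1$. Consequently, replacing $u$ by $\hat u$ changes a term of degree $j$ only in weights $\nu+j+2$ and higher.

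\vspace{0.25cm}

We show next that $\nu=\infty$. Assume that $\nu$ is finite. By the estimates just proved, the part of $[X]$ of weight $\nu+2$ comes only from
\[
4(a_+a_-+b_+b_--2s_+s_-).
\]
The part of $[Z]$ of weight $\nu+3$ comes only from $4\br{MY_0}{s_+s_-}$ and from twice the expression $a\br sb-b\br sa$ evaluated on the first two triples in (\ref{triples}). By (\ref{explicit}),
\[
Y_n\br{Y_k}{Y_l}-Y_l\br{Y_k}{Y_n}=r^{-n-l-k-3}\,T_{lk}(x),
\]
where
\begin{equation}\label{T}
T_{lk}=(k+1)(l-n)P_nP_lP_k+(1-x^2)P_k'\,(P_nP_l'-P_lP_n').
\end{equation}
Thus (\ref{div}) yields two congruences modulo $(1-x)^2$:
\begin{align}
\alpha_+\alpha_-P_nP_{n'}+\beta_+\beta_-P_{l_+}P_{l_-}-2\sigma_+\sigma_-P_{k_+}P_{k_-}&\equiv0,\label{I}\\
2M(\nu+2)\sigma_+\sigma_-P_{k_+}P_{k_-}+\alpha_+\beta_+\sigma_-T_{l_+k_-}+\alpha_+\beta_-\sigma_+T_{l_-k_+}&\equiv0.\label{II}
\end{align}
Here \emph{a summand is present only if the corresponding sum in (\ref{nu}) equals $\nu$}. At least one summand is present.

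None of the polynomials in (\ref{I}) and (\ref{II}) vanishes at $x=1$, since $P_j(1)=1$ and $T_{lk}(1)=(k+1)(l-n)>0$. Neither congruence can therefore consist of a single summand. If one of them consists of two summands, their polynomials must have the same \emph{slope} $p'(1)/p(1)$. Put $\lambda_j=P_j'(1)=j(j+1)/2$. Using $2\lambda_k(\lambda_l-\lambda_n)=\frac12k(n+l+1)\,T_{lk}(1)$, we find
\begin{equation}\label{slopes}
\begin{aligned}
\text{slope of }P_iP_j&=\lambda_i+\lambda_j=\lambda_{i+j}-ij,\\
\text{slope of }T_{lk}&=\lambda_k+\lambda_{n+l}-nl-\tfrac12k(n+l+1).
\end{aligned}
\end{equation}
There are three possibilities.

(i) \emph{Neither $T$ is present in (\ref{II}).} Then the first summand of (\ref{II}) is absent too, so $k_++k_->\nu$. Hence (\ref{I}) consists of its first two summands. This gives $n+n'=l_++l_-$, and equality of the slopes gives $nn'=l_+l_-$. So $n$ equals $l_+$ or $l_-$, which contradicts (\ref{orders}).

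(ii) \emph{Exactly one $T$ is present}; call it $T_{lk}$. Then the first summand of (\ref{II}) is present too. Since $k_++k_-=\nu=n+l+k$, its polynomial is $P_kP_{n+l}$. By (\ref{slopes}) the two slopes differ by
\begin{equation}\label{gap}
nl+\tfrac12k(n+l+1),
\end{equation}
which is positive because $k\ge1$. This is again a contradiction.

(iii) \emph{Both are present.} Adding the last two sums in (\ref{nu}) gives
\[
2\nu=2n+(l_++l_-)+(k_++k_-).
\]
Hence $n=0$ and $l_++l_-=k_++k_-=\nu$. Comparing with $l_++k_-=\nu$, we get $l_\pm=k_\pm$. The first polynomial of (\ref{I}), if present, is $P_\nu$, and its slope exceeds that of $P_{k_+}P_{k_-}$ by $k_+k_->0$. Whether or not it is present, (\ref{I}) therefore requires
\begin{equation}\label{c1}
\beta_+\beta_-=2\sigma_+\sigma_- .
\end{equation}
By (\ref{T}) with $n=0$, congruence (\ref{II}) takes the form
\[
c\,P_{k_+}P_{k_-}+\alpha_+(\beta_+\sigma_-+\beta_-\sigma_+)(1-x^2)P'_{k_+}P'_{k_-}\equiv0
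\]
with a constant $c$. The value at $x=1$ gives $c=0$, and the derivative there gives $\beta_+\sigma_-+\beta_-\sigma_+=0$. But by (\ref{c1}) the real numbers $\beta_+\sigma_-$ and $\beta_-\sigma_+$ have the positive product $2\sigma_+^2\sigma_-^2$, so their sum is not zero.

All three possibilities are excluded, and $\nu=\infty$. Then $[u]=0$. Since $n\le n'$ and $n+n'=\infty$, also $a_-=0$. If $n=\infty$, then $b_\pm=0$ by (\ref{orders}), and one of $s_\pm$ vanishes. If $n$ is finite, the four sums $l_++l_-$, $k_++k_-$, $l_++k_-$, $l_-+k_+$ are infinite. In both situations either $b_-=s_-=0$ or $b_+=s_+=0$. This means that $\hat h=h$ or $\hat h=h^*$, and by (\ref{fixed}) that $\hat w=w$ or $\hat w=w^*$. Undoing the duality rotations, we have proved the following.

\begin{theorem}\label{unique}
Suppose that two asymptotically flat stationary axisymmetric electrovacua of non-zero mass have the same $F_0(z)$, $F_2(z)$ and $F_4(z)$ for all large $|z|$. Then, for some real constant $\delta$,
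\[
(\hat\E,\hat\Phi)=(\E,\,e^{2i\delta}\Phi)\qquad\text{or}\qquad(\hat\E,\hat\Phi)=(\E^*,\,e^{2i\delta}\Phi^*).
\]
\end{theorem}

Now let $w$ satisfy (\ref{even}) and take $\hat w(\rho,z)=w(\rho,-z)$. Theorem~\ref{unique} gives one of the relations
\begin{align}
\E(\rho,-z)&=\E^*(\rho,z), & \Phi(\rho,-z)&=e^{2i\delta}\Phi^*(\rho,z),\label{A}\\
\E(\rho,-z)&=\E(\rho,z), & \Phi(\rho,-z)&=\pm\Phi(\rho,z).\label{B}
\end{align}
In (\ref{B}) the phase reduces to a sign because the reflection is an involution. Conversely, either relation makes $F=\re\E+|\Phi|^2$ even.

By (\ref{axis}), the values of the mirror image on the upper axis are
\[
\hat e(z)=\frac1{e(-z)},\qquad \hat f(z)=-\frac{f(-z)}{e(-z)} .
\]
Since axis values determine the solution, (\ref{A}) is equivalent to (\ref{sym}) and (\ref{B}) is equivalent to (\ref{anti}). This last step is the argument of \cite{Kordas,EMR}. Recalling that (\ref{anti}) forces $m_1=0$, we arrive at the criterion announced above.

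\begin{theorem}\label{criterion}
An asymptotically flat stationary axisymmetric electrovacuum with $M\neq0$ satisfies (\ref{even}) if and only if its axis potentials satisfy (\ref{sym}) or (\ref{anti}). If also $J\ne0$, then (\ref{even}) is equivalent to (\ref{sym}), and hence to the reflection symmetry of the whole metric.
\end{theorem}

\section*{Second case. $M\ne0$ and $F$ is even only to second order in $\rho$.}

We construct a field for which $F_0$ and $F_2$ are even and both (\ref{sym}) and (\ref{anti}) fail. On the axis $\bar z=1/z$, and in this section a prime denotes $d/dz=-\bar z^2\,d/d\bar z$. On the upper axis we prescribe
\begin{equation}\label{data}
\xi=\tanh(v+i\theta),\qquad q=\frac{y\,e^{i\chi}}{\cosh(v+i\theta)},
\end{equation}
where $v,\theta,y,\chi$ are real convergent series in $\bar z$ without constant term. By (\ref{axis}), the values on the two halves of the axis are
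\begin{equation}\label{F0}
\E=e^{-2\epsilon(v+i\theta)},\qquad \Phi=\epsilon y\,e^{i\chi-\epsilon(v+i\theta)},\qquad F_0=Ke^{-2\epsilon v},\qquad K=\cos2\theta+y^2 .
\end{equation}
Thus $F_0$ is even when $K$ is even and $v$ is odd.

To find $F_2$ we use the following consequence of (\ref{ernst0}):
\[
\nabla^2\ln F=\frac{2|\nabla\Phi|^2}{F}-\frac{|\tau|^2}{F^2},\qquad \tau=\im(\nabla\E+2\Phi^*\nabla\Phi).
\]
On the axis the left-hand side equals $4F_2/F_0+(\ln F_0)''$, and only the $z$ components of $\nabla\Phi$ and $\tau$ survive. We choose
\begin{equation}\label{chi}
\chi'=-v'y^{-2}\sin2\theta .
\end{equation}
Differentiating (\ref{F0}) then gives
\begin{align*}
e^{2\epsilon v}\tau_z&=2v'\sin2\theta+2y^2\chi'-2\epsilon K\theta'=-2\epsilon K\theta',\\
e^{2\epsilon v}|\Phi'|^2&=(y'-\epsilon yv')^2+y^2(\chi'-\epsilon\theta')^2\\
&=y'^2+y^2\theta'^2+(y^2+y^{-2}\sin^22\theta)\,v'^2-\epsilon v'K' .
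\end{align*}
Since $\sin^22\theta=1-(K-y^2)^2$, we obtain on the axis
\begin{equation}\label{lap}
\tfrac12K\,\nabla^2\ln F=H-Wv'^2+2Kv'^2-\epsilon v'K',
\end{equation}
where
\[
H=y'^2+(y^2-2K)\theta'^2,\qquad W=\frac{K^2-1}{y^2}.
\]
For even $K$ and odd $v$, the last two terms of (\ref{lap}) are even in $z$. Hence $F_2$ is even as soon as the odd parts of $H$ and $W$ satisfy
\begin{equation}\label{v}
H_{\rm odd}=W_{\rm odd}\,v'^2 .
\end{equation}

We take
\[
K=1+\bar z^2,\qquad \theta=\bar z^2+\bar z^3,\qquad
y=\bar z\left(1+2\bar z^{-2}\sin^2\theta\right)^{1/2}=\bar z+\bar z^3+2\bar z^4+O(\bar z^5),
\]
which agrees with $K=\cos2\theta+y^2$. Then
\[
H=\bar z^4-2\bar z^6-8\bar z^7+O(\bar z^8),\qquad W=2-3\bar z^2-8\bar z^3+O(\bar z^4).
\]
So $H_{\rm odd}/(\bar z^4W_{\rm odd})$ is an even convergent series with constant term one. Equation (\ref{v}) is solved by the odd convergent series
\[
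v=\int_0^{\bar z}\left(\frac{H_{\rm odd}}{\bar z^4\,W_{\rm odd}}\right)^{1/2}d\bar z=\bar z+O(\bar z^3).
\]
The right-hand side of (\ref{chi}) is now $O(\bar z^2)$, so $\chi$ is also a convergent series in $\bar z$.

The data (\ref{data}) therefore define an asymptotically flat solution with even $F_0$ and $F_2$. It has $M=1$, $m_1=i$ and $\im m_2=1$. The second of these values excludes (\ref{anti}) and the third excludes (\ref{sym}). Thus $F_4$ cannot be omitted from either theorem.

This failure is caused by the Maxwell field. Every vacuum solution has axis values (\ref{data}) with $y=0$, and then $F_0=e^{-2\epsilon v}\cos2\theta$. The two halves of the axis supply two series in $\bar z$. Their quotient determines $v$ and their product determines $\theta^2$, hence $\theta$ up to an overall sign. In vacuum, both theorems therefore hold with $F_0$ alone, and for any mass.

\section*{Third case. $M=0$.}

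Let $\psi$ be a real harmonic function and put
\begin{equation}
\xi=i\tan\psi,\qquad q=\sqrt2\,\tan\psi .
\end{equation}
With $g=\tan\psi$, equation (\ref{ernst}) reads $(1+g^2)\nabla^2g=2g|\nabla g|^2$, which is equivalent to $\nabla^2\psi=0$. These fields belong to the known class whose potentials are functions of one harmonic function \cite{Exact}. They have $\Theta=1+g^2=|1+\xi|^2$, and so $F=1$ identically.

For $\psi=Y_1+Y_2$ the solution is asymptotically flat, with $M=0$ and $m_1=m_2=i$. It satisfies neither (\ref{sym}) nor (\ref{anti}), although its $F$ is that of Minkowski space. Both theorems therefore fail for $M=0$, even when $F$ is known everywhere. In this case one must return to the criterion of \cite{EMR}, which uses the other metric functions.

\vspace{0.25cm}

In Newtonian gravity a single potential carries the whole field, and its parity decides the symmetry. Theorems~\ref{unique} and~\ref{criterion} show that $g_{tt}$ keeps this role for a rotating, charged and magnetised source of non-zero mass. When $MJ\ne0$, the three real conditions (\ref{even}) imply
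\[
m_j^*=(-1)^jm_j,\qquad (e^{-i\delta}q_j)^*=(-1)^je^{-i\delta}q_j\qquad\text{for all }j .
\]
For rational axis potentials they imply the restrictions on the parameters that were derived from (\ref{sym}) in \cite{PS,EMR2}.

The vanishing of the NUT charge was needed only to make (\ref{gap}) positive, since in possibility (iii) the inequality $k_\pm\geq1$ follows from $k_\pm=l_\pm$. The quantity (\ref{gap}) is also positive when $n\ge1$. Both theorems therefore remain true for fields with a NUT charge whose total electric and magnetic charges vanish. We have not settled the case in which a NUT charge and an electromagnetic charge occur together.

\end{document}
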